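\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dive}{\mathrm{div}}
\newcommand{\into}{\int_\Omega}
\newcommand{\acca}{H^1_0(\Omega)}
\newcommand{\elle}[1]{L^{#1}(\Omega)}
\newcommand{\vep}{\varepsilon}
\newcommand{\vfi}{\varphi}
\newcommand{\la}{\lambda}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{corol}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\begin{document}

\title{Uniqueness by linearization for unbounded solutions\\
of viscous Hamilton--Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{small}
\noindent{\bf Abstract}
We give a short proof of the theorem of Barles and Porretta on the uniqueness
of solutions with $(1+|u|)^{\bar q-1}u\in\acca$ to the equation
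\[
\la u-\dive(A(x)\nabla u)=\gamma|\nabla u|^q+f(x)\quad\mbox{in }\Omega ,
\]
where $A$ is bounded, measurable and coercive, $1+\frac2N\le q<2$,
$f\in\elle{N/q'}$ and $\bar q=\frac{(N-2)(q-1)}{2(2-q)}$. We subtract the
equations of two solutions and follow the textbook proof of the weak maximum
principle. The drift $|\nabla u|^{q-1}$ is not known to be in $\elle N$, but
one test function shows that it satisfies the only inequality which that proof
requires. The argument gives a comparison principle for general Hamiltonians,
with no convexity assumption and, when $\la=0$, no restriction on the size of
the data.
\end{small}

\medskip
\noindent{\bf MSC}: {\bf 35J60} (35B51, 35R05).

\section{Introduction}

This note is concerned with the Dirichlet problem
\begin{equation}\label{pb}
\begin{cases}
\la u-\dive(A(x)\nabla u)=H(x,\nabla u)&\mbox{in }\Omega,\\
u=0&\mbox{on }\partial\Omega,
\end{cases}
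\end{equation}
where $\Omega$ is a bounded domain of $\R^N$, $N>2$, $\la\ge0$, and the matrix
$A$, not necessarily symmetric, satisfies for some $\alpha>0$
\begin{equation}\label{matr}
A\in\elle\infty^{N\times N},\qquad A(x)\xi\cdot\xi\ge\alpha|\xi|^2
\quad\mbox{for all $\xi\in\R^N$ and a.e. $x\in\Omega$.}
\end{equation}
The case of main interest is
\begin{equation}\label{mod}
\begin{cases}
\la u-\dive(A(x)\nabla u)=\gamma|\nabla u|^q+f(x)&\mbox{in }\Omega,\\
u=0&\mbox{on }\partial\Omega .
\end{cases}
\end{equation}
We write $q'=\frac q{q-1}$, $2^*=\frac{2N}{N-2}$, and we assume throughout that
\begin{equation}\label{data}
1+\frac2N\le q<2,\qquad \gamma>0,\qquad f\in\elle m\quad\mbox{with } m=\frac N{q'} .
\end{equation}

Since $m<\frac N2$, one has to work with unbounded solutions, and finite energy
is then not enough for uniqueness. A classical example, for $q>1+\frac2N$, is
\begin{equation}\label{count}
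U(x)=\frac{(N-q')^{\frac1{q-1}}}{\kappa}\,\bigl(|x|^{-\kappa}-1\bigr),
\qquad \kappa=\frac{2-q}{q-1},
\end{equation}
a nonzero $H^1_0$ solution of $-\Delta U=|\nabla U|^q$ in the unit ball. The
appropriate class of solutions is defined by the condition
\begin{equation}\label{class}
(1+|u|)^{\bar q-1}u\in\acca,\qquad \bar q=\frac{(N-2)(q-1)}{2(2-q)}\ge1 .
\end{equation}
Existence in this class is due to Grenon, Murat and Porretta \cite{GMP} (see
also \cite{GMP2}). They showed that there is $C_*=C_*(N,q)>0$ such that, under
\eqref{matr} and \eqref{data}, problem \eqref{mod} has a distributional
solution satisfying \eqref{class} if $\la>0$, or if $\la=0$ and
\begin{equation}\label{size}
\gamma^{\frac1{q-1}}\|f\|_{\elle m}<\alpha^{q'}C_* .
\end{equation}
Uniqueness under the same assumptions is the main theorem of Barles and
Porretta \cite[Theorem 1.1]{BP}. Earlier results dealt with bounded solutions
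or quadratic growth (\cite{BM}, \cite{BBGK}), or with $q\le1+\frac2N$
(\cite{BMMP}).

The obvious way to compare two solutions $u$ and $v$ is to regard $u-v$ as the
solution of a linear equation, with a drift of size
$|\nabla u|^{q-1}+|\nabla v|^{q-1}$. The usual maximum principle asks for a
drift in $\elle N$, that is, for gradients in $\elle{N(q-1)}$. If $q>1+\frac2N$
this exponent is larger than $2$, and such regularity cannot be expected with
measurable coefficients. For this reason linearization is used in \cite{BP}
only for $q\le1+\frac2N$, and the main theorem is proved through the convexity
of $H$. One writes the equations of the truncations $T_n(u)$ and $T_n(v)$,
proves a decay rate for their error terms, and solves an auxiliary nonlinear
problem with a larger value of $\gamma$. If $\psi$ is its solution, one then
performs a nonlinear estimate on $T_n(u)-(1-\vep)T_n(v)-\vep\psi$. The
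convexity method was later refined by Leonori and Porretta \cite{LP}, who only
need $H$ to be convex at infinity; see \cite{MP} for a parabolic version.

Our aim is to show that the obvious way works in the whole range \eqref{data},
so that all these steps can be dispensed with. The size condition \eqref{size}
then plays no role in uniqueness.

\begin{theo}\label{main}
Assume \eqref{matr}, \eqref{data} and $\la\ge0$. Then \eqref{mod} has at most
one distributional solution satisfying \eqref{class}. It has exactly one if

(i) $\la>0$, or

(ii) $\la=0$ and \eqref{size} holds.
\end{theo}

As in \cite{BP}, existence is taken from \cite{GMP}. The proof of uniqueness is
independent of it, and uses only the chain rule and the inequalities of
Sobolev, H\"older and Young. It rests on a weighted estimate for $\nabla u$,
which replaces the missing $\elle{N(q-1)}$ regularity. The test function
giving this estimate is modelled on Moser's logarithmic Caccioppoli inequality
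\cite{Mo}. The principle that an equation forces a weighted Sobolev inequality
is also known, in particular from the study of solvability conditions
(\cite{HMV}, \cite{JMV}; see also \cite{Ha}). The rest is the classical level
set proof of the weak maximum principle \cite[Theorem 8.1]{GT}, which is
the argument used in \cite[Theorem 3.2]{BP} for $q\le1+\frac2N$.

Theorem \ref{main} is proved in Section 2, in the form of a comparison
principle for \eqref{pb}. This principle contains the general results
\cite[Theorems 2.1 and 2.2]{BP} for convex Hamiltonians. We end with some
comments on nonlinear operators and on the Neumann problem.

\section{The range $q\ge1+\frac2N$: comparison by linearization}

Let $H$ be a Carath\'eodory function such that, for a.e. $x\in\Omega$ and all
$\xi,\eta\in\R^N$,
\begin{gather}
|H(x,\xi)|\le\gamma|\xi|^q+f(x),\label{h1}\\
|H(x,\xi)-H(x,\eta)|\le L\bigl(b(x)+|\xi|^{q-1}+|\eta|^{q-1}\bigr)|\xi-\eta|,
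\label{h2}
\end{gather}
where $q,\gamma,f$ are as in \eqref{data}, $L>0$ and $0\le b\in\elle N$.

\begin{defi}\label{weak}
A function $u\in\acca$ is a subsolution of \eqref{pb} if
\[
\la\into u\,\zeta\,dx+\into A(x)\nabla u\cdot\nabla\zeta\,dx
\le\into H(x,\nabla u)\,\zeta\,dx
\]
for every nonnegative $\zeta\in\acca\cap\elle\infty$. It is a supersolution if
this holds with $\ge$ in place of $\le$.
\end{defi}

It is equivalent to require the inequality in the sense of distributions.
Indeed, $H(x,\nabla u)\in\elle1$ by \eqref{h1}, and each $\zeta$ as above is
the limit, in $\acca$ and a.e., of uniformly bounded nonnegative functions of
$C_c^\infty(\Omega)$.

The derivative of $s\mapsto(1+|s|)^{\bar q-1}s$ is at least
$(1+|s|)^{\bar q-1}\ge1$, and $2^*\bar q=\frac{N(q-1)}{2-q}>m$. By the chain
rule and Sobolev's inequality, \eqref{class} therefore implies
\begin{equation}\label{cons}
u\in\acca\cap\elle m,\qquad |u|^{\bar q-1}|\nabla u|\in\elle2 .
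\end{equation}

The proof is based on two observations. The first is that the maximum principle
for $-\dive(A\nabla w)\le B|\nabla w|$ needs only the following property of the
function $B$:
\begin{equation}\label{P}\tag{P}
\begin{gathered}
\mbox{for every $\sigma>0$ there is $\delta>0$ such that}\\
\|B\vfi\|_{L^2(E)}\le\sigma\|\nabla\vfi\|_{\elle2}\\
\mbox{for all $\vfi\in\acca$ and all measurable $E\subset\Omega$ with $|E|<\delta$.}
\end{gathered}
\end{equation}
The functions with this property form a vector space. It contains $\elle N$,
because $\|B\vfi\|_{L^2(E)}\le\|B\|_{L^N(E)}\|\vfi\|_{\elle{2^*}}$.

The second observation is that $|\nabla v|^{q-1}$ belongs to this space when
$v$ is a sub- or supersolution in the class \eqref{class}. On the set where
$\vfi$ is at most a multiple of $|v|^{\bar q}$, the required bound follows from
\eqref{cons}. On the remaining set it follows from the equation.

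\begin{lem}\label{key}
Assume \eqref{matr} and \eqref{h1}. If $v$ is a subsolution or a supersolution
of \eqref{pb} satisfying \eqref{class}, then $|\nabla v|^{q-1}$ has property
\eqref{P}.
\end{lem}

\begin{proof}
If $q=1+\frac2N$, then $|\nabla v|^{q-1}\in\elle N$ and we are done. So let
$q>1+\frac2N$, and set $\theta=1/\bar q\in(0,1)$. The definition of $\bar q$
gives
\begin{equation}\label{exp}
(1-\theta)(q-1)+\frac{2^*}2\,(2-q)=1,\qquad (2-\theta)\,\frac m{m-1}=2^* .
\end{equation}
After replacing $v$ by $-v$ in the case of a subsolution, we have, in the weak
sense of Definition \ref{weak},
\begin{equation}\label{super}
-\dive(A(x)\nabla v)\ge-\gamma|\nabla v|^q-F,\qquad F=f+\la|v|\in\elle m .
\end{equation}

It is enough to consider bounded functions $\vfi\ge0$ with
$\|\nabla\vfi\|_{\elle2}=1$: the general case follows by homogeneity and by
monotone convergence along $\min(|\vfi|,n)$. Below, $C$ and $C_0$ are positive
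constants independent of $\vfi$, $E$ and $\vep$. Set
\[
G=\vfi^{1-\theta}|\nabla v|\in\elle2,\qquad \Phi=\vfi^{2^*/2} .
\]
By \eqref{exp} we have $|\nabla v|^{q-1}\vfi=G^{q-1}\Phi^{2-q}$, and by
Sobolev's inequality $\|\Phi\|_{\elle2}\le C$. H\"older's inequality then
yields
\begin{equation}\label{hold}
\bigl\||\nabla v|^{q-1}\vfi\bigr\|_{L^2(E)}\le C\,\|G\|_{L^2(E)}^{q-1} ,
\end{equation}
and we are left with estimating $G$.

For $\vep>0$ we test \eqref{super} with the nonnegative function
\[
\zeta=\vep\,\vfi^{2-\theta}\Bigl(\frac\pi2-\arctan r\Bigr),
\qquad r=\frac v{\vep\,\vfi^\theta},
\]
where $r=\zeta=0$ on $\{\vfi=0\}$. Its gradient is
\[
\nabla\zeta=-\frac{\vfi^{2-2\theta}}{1+r^2}\,\nabla v
+\vep\,\vfi^{1-\theta}
\Bigl[(2-\theta)\Bigl(\frac\pi2-\arctan r\Bigr)+\frac{\theta r}{1+r^2}\Bigr]
\nabla\vfi ,
\]
and the square bracket is at most $7$ in absolute value. The coefficients of
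$\nabla v$ and $\nabla\vfi$ are bounded for bounded $\vfi$, and tend to zero
with $\vfi$, uniformly in $v$. Thus $\zeta$ is a $C^1$ Lipschitz function of
$(v,\vfi)$ vanishing at the origin, which justifies the formula and shows that
$\zeta\in\acca\cap\elle\infty$. Using \eqref{matr} we obtain
\[
\alpha\into\frac{G^2}{1+r^2}\,dx\le
C\vep\into\bigl(G|\nabla\vfi|+|\nabla v|^q\vfi^{2-\theta}
+F\vfi^{2-\theta}\bigr)\,dx .
\]
By Young's inequality and \eqref{exp},
\begin{gather*}
G|\nabla\vfi|\le G^2+|\nabla\vfi|^2,\qquad F\vfi^{2-\theta}\le F^m+\Phi^2,\\
|\nabla v|^q\vfi^{2-\theta}=G^q\Phi^{2-q}\le G^2+\Phi^2 ,
\end{gather*}
and therefore
\[
\int_{\{|r|\le1\}}G^2\,dx\le C_0\,\vep\Bigl(1+\into G^2\,dx\Bigr).
\]
On $\{|r|>1\}$ we have $\vfi^\theta<|v|/\vep$, hence
$G\le(|v|/\vep)^{\bar q-1}|\nabla v|$. It follows that, for every measurable
$E\subset\Omega$ and every $\vep>0$,
\begin{equation}\label{equi}
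\int_EG^2\,dx\le C_0\,\vep\Bigl(1+\into G^2\,dx\Bigr)
+\vep^{2-2\bar q}\int_E|v|^{2\bar q-2}|\nabla v|^2\,dx .
\end{equation}
The last integrand does not depend on $\vfi$, and it is in $\elle1$ by
\eqref{cons}. The choice $E=\Omega$, $\vep=1/(2C_0)$ gives
$\into G^2\,dx\le C$. The right hand side of \eqref{equi} can thus be made
arbitrarily small, uniformly in $\vfi$, by taking first $\vep$ and then $|E|$
small. In view of \eqref{hold}, this proves \eqref{P}.
\end{proof}

The comparison principle now follows as for a linear equation.

\begin{theo}\label{comp}
Assume \eqref{matr}, \eqref{h1}, \eqref{h2} and $\la\ge0$. Let $u$ be a
subsolution and $v$ a supersolution of \eqref{pb}, both satisfying
\eqref{class}. Then $u\le v$ a.e. in $\Omega$.
\end{theo}

\begin{proof}
By \eqref{h2}, the function $w=u-v\in\acca$ satisfies, in the weak sense,
\begin{equation}\label{lin}
\la w-\dive(A(x)\nabla w)\le B|\nabla w|,\qquad
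B=L\bigl(b+|\nabla u|^{q-1}+|\nabla v|^{q-1}\bigr),
\end{equation}
and $B$ has property \eqref{P} by Lemma \ref{key}. Suppose that
$M=\operatorname{ess\,sup}w\in(0,+\infty]$. For $0<k<M$ set
\[
\vfi=(w-k)^+\in\acca\setminus\{0\},\qquad E_k=\{k<w<M\}.
\]
Note that $|E_k|\to0$ as $k\uparrow M$. Moreover $\vfi|\nabla w|=0$ a.e.
outside $E_k$, because $\nabla w=0$ a.e. on $\{w=M\}$. We test \eqref{lin} with
$\vfi_n=\min(\vfi,n)$ and drop the term $\la w\vfi_n\ge0$, getting
\[
\alpha\into|\nabla\vfi_n|^2\,dx\le\int_{E_k}B\vfi\,|\nabla\vfi|\,dx
\le\|B\vfi\|_{L^2(E_k)}\|\nabla\vfi\|_{\elle2} .
\]
As $n\to\infty$ we find
$0<\alpha\|\nabla\vfi\|_{\elle2}\le\|B\vfi\|_{L^2(E_k)}$. When $|E_k|$ is small
enough, this contradicts \eqref{P} with $\sigma=\alpha/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The function $H(x,\xi)=\gamma|\xi|^q+f(x)$ satisfies \eqref{h1} with $|f|$ in
place of $f$, and \eqref{h2} with $L=q\gamma$ and $b=0$. A distributional
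solution satisfying \eqref{class} is in $\acca$, so it is both a subsolution
and a supersolution. By Theorem \ref{comp}, any two such solutions coincide. In
cases (i) and (ii) one exists, by the result of \cite{GMP} stated in the
Introduction.
\end{proof}

Convex Hamiltonians are a particular case, since for them \eqref{h2} follows
from \eqref{h1} by a standard argument. We recover in this way
\cite[Theorems 2.1 and 2.2]{BP}, the latter without its restriction on the size
of $\gamma$.

\begin{corol}\label{conv}
Theorem \ref{comp} remains true if \eqref{h2} is replaced by the assumption
that $H(x,\cdot)$ is convex for a.e. $x\in\Omega$.
\end{corol}

\begin{proof}
For $\xi\ne\eta$, let $R=|\xi|+|\eta|+f(x)^{1/q}$ and
$p=\xi+R\frac{\xi-\eta}{|\xi-\eta|}$. Then $|p|\le2R$, and $\xi$ lies on the
segment from $\eta$ to $p$. Convexity and \eqref{h1} give
\[
\frac{H(x,\xi)-H(x,\eta)}{|\xi-\eta|}\le\frac{H(x,p)-H(x,\xi)}R
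\le(5\gamma+2)R^{q-1}.
\]
The same bound holds with $\xi$ and $\eta$ exchanged. Since $0<q-1<1$, we get
\eqref{h2} with $L=5\gamma+2$ and $b=f^{1/q'}\in\elle N$.
\end{proof}

\begin{rem}
Condition \eqref{class} cannot be dropped from Lemma \ref{key}. For the
solution \eqref{count} one has $|\nabla U|^{q-1}=(N-q')/|x|$. This weight
satisfies Hardy's inequality, but by scale invariance the constant does not
improve on small balls centred at the origin, so \eqref{P} fails.
\end{rem}

\subsection{Comments and variants}

\begin{itemize}
\item[\bf 1.] {\bf Nonlinear operators.}

Theorem \ref{comp} holds, with the same proof, if $A(x)\xi$ is replaced by a
Carath\'eodory vector field $a(x,\xi)$ such that
\[
\bigl(a(x,\xi)-a(x,\eta)\bigr)\cdot(\xi-\eta)\ge\alpha|\xi-\eta|^2,
\qquad |a(x,\xi)|\le\beta|\xi| .
\]
Indeed, Lemma \ref{key} uses only the bounds
$a(x,\xi)\cdot\xi\ge\alpha|\xi|^2$ and $|a(x,\xi)|\le\beta|\xi|$, which
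$-a(x,-\xi)$ satisfies as well. Theorem \ref{comp} uses in addition only the
inequality
$(a(x,\nabla u)-a(x,\nabla v))\cdot\nabla\vfi_n\ge\alpha|\nabla\vfi_n|^2$. For
these operators, the restriction $q\le1+\frac2N$ in \cite[Theorem 3.2]{BP} can
thus be replaced by $q<2$.

\item[\bf 2.] {\bf The Neumann problem.}

Suppose that $\la>0$ and that $H^1(\Omega)$ is continuously embedded in
$\elle{2^*}$. Replace $\acca$ by $H^1(\Omega)$ in \eqref{class}, in Definition
\ref{weak} and in \eqref{P}, and use $\|\vfi\|_{H^1(\Omega)}$ instead of
$\|\nabla\vfi\|_{\elle2}$ in \eqref{P}. The proof of Lemma \ref{key} is
unchanged, with the normalization $\|\vfi\|_{H^1(\Omega)}=1$. In the proof of
Theorem \ref{comp} we keep the term $\la w\vfi_n\ge\la\vfi_n^2$ and arrive at
\[
\min(\alpha,\la)\,\|\vfi\|_{H^1(\Omega)}\le\|B\vfi\|_{L^2(E_k)},
\]
which again contradicts \eqref{P}. This gives the comparison principle of
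\cite[Theorem 2.3]{BP}.
\end{itemize}

\end{document}
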